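\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\End}{\operatorname{end}}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Posets with Many Tangled Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Kravitz extended Sch\"utzenberger's promotion to an operator that sorts every labeling of an $n$-element poset in at most $n-1$ steps. A labeling that needs all $n-1$ steps is called \emph{tangled}. They counted the tangled labelings of inflated rooted forests and conjectured that no $n$-element poset has more than $(n-1)!$ tangled labelings. We disprove this conjecture by constructing $n$-element posets with at least $\left(\frac{361}{360}-o(1)\right)(n-1)!$ tangled labelings. We also find counterexamples with only two minimal elements, and we show that the stronger ``$(n-2)!$ conjecture'' of Bayer et al.\ fails by an unbounded factor. On the positive side, we extend both the formula of Defant and Kravitz and their conjectured bound to a class that contains all series-parallel posets.
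\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}

A \emph{labeling} of an $n$-element poset $P$ is a bijection $L:P\to[n]$, which we identify with the word $L^{-1}(1)\cdots L^{-1}(n)$. Sch\"utzenberger's promotion \cite{Sch,Stanley} permutes the order-preserving labelings, also called linear extensions. Defant and Kravitz \cite{DK} extended it to a map $\partial$ on all labelings and showed that $\partial$ acts on words as follows: for $i=1,\ldots,n-1$ in turn, exchange the letters in positions $i$ and $i+1$ unless the former is less than the latter in $P$. The last letter of the resulting word is always maximal in $P$.

Defant and Kravitz proved that $\partial^{n-1}(L)$ is always a linear extension. For $n\geq2$, they called $L$ \emph{tangled} if $\partial^{n-2}(L)$ is not a linear extension. Let $T(P)$ be the number of tangled labelings of $P$, and let $T_x(P)$ be the number of these with $L(x)=n-1$. Their main enumerative result \cite[Theorems 3.4 and 3.5]{DK} is a formula for $T(P)$ when $P$ is an inflated rooted forest. It gives $T(P)=(n-1)!$ whenever $P$ has a unique minimal element, and they proposed that this is the extremal case.

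\begin{conjecture}[{\cite[Conjecture 5.1]{DK}}]\label{conj:DK}
Every $n$-element poset $P$ satisfies $T(P)\leq(n-1)!$.
\end{conjecture}

Hodges \cite{Hodges} proved Conjecture~\ref{conj:DK} for inflated rooted forests and conjectured the stronger bound $(n-m)(n-2)!$ for posets with $m$ minimal elements. Bayer, Chau, Denker, Goff, Kimble, Lee, and Liang \cite{Bayer} strengthened it once more. Their \emph{$(n-2)!$ conjecture} asserts that $T_x(P)\leq(n-2)!$ for all $x\in P$ and predicts when equality holds. They proved it for inflated rooted forests and for shoelace posets, and they report a computer verification for all $n\leq9$. To our knowledge, all three conjectures have remained open.

\subsection{Outline and Summary of Main Results}

In Section~\ref{sec:insertion}, we express $T(P)$ in terms of an insertion algorithm, and we extend the formula of Defant and Kravitz to a class containing all series-parallel posets (Theorem~\ref{thm:SP}). Conjecture~\ref{conj:DK} holds for this class, so a counterexample must contain the four-element poset $N$ as an induced subposet. In Section~\ref{sec:chain}, we show that insertion in a poset with many maximal elements is governed by a version of the Markov chain of Ayyer, Klee, and Schilling \cite{AKS}.

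Section~\ref{sec:main} contains our main result, Theorem~\ref{thm:main}: there are $n$-element posets, assembled from copies of $N$, with
\[T(P)\geq\left(\tfrac{361}{360}-o(1)\right)(n-1)!.\]
Hence all three conjectures are false. In Section~\ref{sec:refined}, we prove that $T_x(P)/(n-2)!$ can be arbitrarily large (Theorem~\ref{thm:refined}). We have not been able to decide whether $T(P)/(n-1)!$ is bounded; Section~\ref{sec:open} discusses this and other questions. None of the proofs uses a computer.

\subsection{Notation and Terminology}

All posets are finite, and \emph{ideal} means lower order ideal. We write $P+Q$ for a disjoint union, $P\oplus Q$ for the ordinal sum with $P$ below $Q$, and $P-y$ for $P\setminus\{y\}$. The \emph{height} of a poset is the number of elements in a longest chain. An \emph{ordering} of $P$ is a word that uses each element once; random orderings are always uniform. A \emph{state} of $P$ is an ordering in which $v$ precedes $u$ whenever $v>u$, that is, a linear extension read backward. The subword of $R$ formed by the letters in $J$ is denoted $R|_J$.

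\section{Extended Promotion and Insertion}\label{sec:insertion}

Let $R$ be a word and $v$ an element that does not occur in it. To \emph{insert} $v$, scan $R$ from left to right while holding $v$. Whenever the letter under inspection is less than the held letter, exchange the two. At the end, append the held letter. We call the result $R\leftarrow v$.

For an ordering $w$, let $R(w)$ be obtained from the empty word by inserting the letters of $w$ one at a time; we say that the letters \emph{arrive} in this order. Let $\End(w)$ be the last letter of $R(w)$. For a nonempty poset $P$, we write $\End(P)$ for the random element $\End(w)$, where $w$ is a random ordering of $P$.

The next lemma identifies $R(w)$ with the reverse of the extended evacuation of $w$ studied in \cite{BDHKL}. For linear extensions, this recursion is standard; see \cite{Stanley}.

\begin{lemma}\label{lem:evac}
Let $w$ be an ordering of an $n$-element poset. Put $w^{(0)}=w$, and define words $w^{(j)}$ and letters $z_j$ for $j\in[n]$ by $\partial(w^{(j-1)})=w^{(j)}z_j$, where $\partial$ is computed in the subposet formed by the letters of $w^{(j-1)}$. Then $w^{(j)}$ is a prefix of $\partial^j(w)$, and $R(w)=z_1\cdots z_n$. In particular, $R(w)$ is a state, and $\End(w)$ is a minimal element.
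\end{lemma}
\begin{proof}
The first $k-1$ letters of the promotion of a word depend only on its first $k$ letters, which gives the first claim. Since $z_j$ is maximal among the letters of $w^{(j-1)}$, the word $z_1\cdots z_n$ is a state.

Now append a new letter $v$ to $w$. For any letter $v'$, the word $\partial(w^{(j-1)}v')$ equals $w^{(j)}z_jv'$ if $z_j<v'$ and equals $w^{(j)}v'z_j$ otherwise. By induction on $j$, we get $(wv)^{(j)}=w^{(j)}v_j$, where $v_j$ is the letter held after $j$ steps of the insertion of $v$ into $z_1\cdots z_n$. Moreover, the letter deleted at this step is the $j$th letter of $z_1\cdots z_n\leftarrow v$. The formula for $R(w)$ follows by induction on $n$.
\end{proof}

For a minimal element $y$ of a poset $P$ with $|P|\geq2$, define
\[q(P,y)=\PP\bigl(\End(P-y)>y\bigr).\]

\begin{lemma}\label{lem:count}
Let $P$ have $n\geq2$ elements. The labeling with word $wy$ is tangled if and only if $y$ is minimal and $\End(w)>y$. Consequently,
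\[T(P)=(n-1)!\sum_{y\text{ minimal}}q(P,y).\]
\end{lemma}
\begin{proof}
We use the following criterion, which is implicit in \cite{DK} and proved in \cite[Section 2]{Bayer}: a labeling $L$ is tangled if and only if $L^{-1}(n)$ is minimal and is less than the first letter of $\partial^{n-2}(L)$. By Lemma~\ref{lem:evac} and its proof, the first letter of $\partial^{n-2}(wy)$ is the single letter of $w^{(n-2)}$, which is $\End(w)$.
\end{proof}

Given a state $R$ and an ideal $I$, let $\sigma_I(R)$ be obtained by deleting the first letter of $R$ that lies in $I$ and inserting it into what remains. If there is no such letter, let $\sigma_I(R)=R$. When $I$ is the whole poset, we just write $\sigma$. Let $t_i$ be the Bender--Knuth involution on states, which exchanges the letters in positions $i$ and $i+1$ if they are incomparable. Deleting and reinserting the $i$th letter of a state of length $n$ is the map
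\begin{equation}\label{eq:toggles}
t_{n-1}\circ\cdots\circ t_{i+1}\circ t_i.
\end{equation}
Thus $\sigma_I$ sends states to states, and $\sigma$ is a bijection, namely classical dual promotion.

\begin{lemma}\label{lem:restrict}
Let $J$ be an ideal of $P$, and let $R$ be a state of a subposet that does not contain $v$.
\begin{enumerate}
\item If $v\in J$, then $(R\leftarrow v)|_J=(R|_J)\leftarrow v$.
\item Suppose $v\notin J$, and let $I=\{u\in J:u<v\}$. If every element of $P\setminus J$ below $v$ is above all of $I$, then $(R\leftarrow v)|_J=\sigma_I(R|_J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Once the held letter lies in $J$, it can be exchanged only with letters of $J$. This proves (1). In (2), as long as the held letter lies outside $J$, the elements of $J$ below it are exactly those of $I$. Hence the first letter of $J$ to be picked up, if any, is the first letter of $I$. No earlier letter of $J$ is below this one, so the rest of the scan reinserts it into $R|_J$.
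\end{proof}

In a disjoint union $P=P_1+\cdots+P_k$, we therefore have $\End(w)=\End(w|_{P_i})$, where $P_i$ contains the last letter of $w$. It follows that
\begin{equation}\label{eq:union}
\PP(\End(P)=v)=\frac{|P_i|}{|P|}\,\PP(\End(P_i)=v)\qquad\text{for }v\in P_i.
\end{equation}

\begin{definition}
A nonempty poset is \emph{branching} if it has a unique minimal element or has the form $(P_1+\cdots+P_k)\oplus Q$, where $k\geq2$, each $P_i$ is branching, and $Q$ is an arbitrary (possibly empty) poset.
\end{definition}

Inflated rooted forests are branching. So are the series-parallel posets, which are built from single points by disjoint unions and ordinal sums. Fix a recursive decomposition of a branching poset, and follow a minimal element $y$ down through it. At the $j$th stage, let $b_j(y)$ be the size of the part $P_i$ containing $y$, and let $c_j(y)=|P_1|+\cdots+|P_k|$. The following theorem generalizes \cite[Theorem 3.5]{DK}, and its proof follows the same idea of treating one branching at a time.

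\begin{theorem}\label{thm:SP}
If $P$ is a branching poset with $n\geq2$ elements, then
\[T(P)=(n-1)!\sum_{y\text{ minimal}}\ \prod_j\frac{b_j(y)-1}{c_j(y)-1}\leq(n-1)!.\]
\end{theorem}
\begin{proof}
We prove a stronger statement by induction. Insert the letters of a random ordering of $P-y$, and also apply $\sigma$ according to any fixed \emph{schedule}, which prescribes a number of applications after each arrival. We claim that the last letter of the final state exceeds $y$ with probability $\prod_j(b_j(y)-1)/(c_j(y)-1)$. This is clear if $y$ is the unique minimal element.

Otherwise, write $P=(P_1+\cdots+P_k)\oplus Q$ with $y\in P_1$, and let $U=(P_1+\cdots+P_k)-y$. The last letter of the final state lies in $U$. By Lemma~\ref{lem:restrict}, each arrival from $Q$ and each application of $\sigma$ acts as $\sigma$ on the restriction of the state to $U$. After conditioning on the positions of the letters of $Q$, we are left with a random ordering of $U$ and a fixed schedule.

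Replace each letter of $U$ by the index of its part. An arrival appends its own index to the state, and $\sigma$ moves the first index to the end. The final word of indices is therefore a fixed rearrangement of the sequence of arriving indices. It ends in $1$ with probability $(b_1(y)-1)/(c_1(y)-1)$, and only then can the last letter exceed $y$. Given the sequence of arriving indices, the restriction to $P_1-y$ comes from a random ordering and a fixed schedule. The claim follows by induction, and Lemma~\ref{lem:count} gives the formula. The inequality also follows by induction, since $\sum_i(|P_i|-1)\leq\sum_i|P_i|-1$.
\end{proof}

\section{A Markov Chain on States}\label{sec:chain}

A \emph{weighting} of a poset $C$ assigns a number $\lambda_I\geq0$ to each ideal $I$ in such a way that every element lies in an ideal of positive weight. Ideals that we do not mention have weight $0$. If $y$ is minimal, we weight $C-y$ by transferring the weight of each $I$ to $I\setminus\{y\}$, adding weights when two ideals merge.

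Consider the continuous-time Markov chain on the states of $C$ that applies $\sigma_I$ at rate $\lambda_I$. For a state $R=z_1\cdots z_m$, let $r_i(R)$ be the total weight of the ideals that meet $\{z_1,\ldots,z_i\}$. Define
\[\pi(R)=\frac1{Z(C)}\prod_{i=1}^m\frac1{r_i(R)},\]
where $Z(C)$ is chosen to make $\pi$ a probability distribution. When only principal ideals have positive weight, the following result is due to Ayyer, Klee, and Schilling \cite{AKS}. We include a proof of the version that we need.

\begin{proposition}\label{prop:stationary}
The distribution $\pi$ is stationary. The chain is irreducible whenever its transition graph is connected as an undirected graph, and this happens if all ideals have positive weight.
\end{proposition}
\begin{proof}
Fix a state $R$. By \eqref{eq:toggles}, the unique state that is sent to $R$ by reinserting its $i$th letter is $R_i=(t_i\circ\cdots\circ t_{m-1})(R)$. The chain makes this move from $R_i$ at rate $r_i(R_i)-r_{i-1}(R_i)$, where $r_0=0$. Put $r_j=r_j(R)$ and $\rho_j=r_j(R_1)$. The involution $t_j$ preserves the set of the first $k$ letters for every $k\neq j$. Hence $r_j(R_i)=r_j$ for $j<i$, and $r_j(R_i)=\rho_j$ for $j\geq i$.

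Let $A_0=0$, and let $A_i=\prod_{j<i}r_j^{-1}\prod_{j>i}\rho_j^{-1}$ for $i\in[m]$. The flow into $R$, including loops, is
\[\frac1{Z(C)}\sum_{i=1}^m(\rho_i-r_{i-1})\prod_{j<i}\frac1{r_j}\prod_{j\geq i}\frac1{\rho_j}=\frac1{Z(C)}\sum_{i=1}^m(A_i-A_{i-1})=r_m\pi(R).\]
This equals the flow out of $R$, so $\pi$ is stationary. Since $\pi$ is positive everywhere, every state is recurrent, which gives the second claim.

If all ideals have positive weight, then every letter can be reinserted, using its principal ideal. Reinserting the $i$th letter of $t_i(R)$ gives the same state as reinserting the $(i+1)$st letter of $R$. The graph is therefore connected, because the $t_i$ connect all states.
\end{proof}

We will compute with a continuous model of $\pi$. Choose a random vector of \emph{ages} $\xi$ in the cone $\{\xi\in\mathbb R_{>0}^C:\xi_u<\xi_v\text{ whenever }u<v\}$ with density proportional to
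\begin{equation}\label{eq:ages}
\exp\Bigl(-\sum_{I\neq\emptyset}\lambda_I\max_{v\in I}\xi_v\Bigr).
\end{equation}
On the region $\xi_{z_1}>\cdots>\xi_{z_m}$, the sum in \eqref{eq:ages} equals $\sum_i r_i(R)(\xi_{z_i}-\xi_{z_{i+1}})$, where $\xi_{z_{m+1}}=0$. Hence the integral of \eqref{eq:ages} over the cone is $Z(C)$, and listing the elements from oldest to youngest produces a state with distribution $\pi$.

Suppose now that the weights are integers. Let $C[M]$ be the poset obtained from $C$ by adding, for each ideal $I$, a set of $M\lambda_I$ new maximal elements that are greater than exactly the elements of $I$.

\begin{lemma}\label{lem:limit}
Suppose the chain is irreducible, and let $w$ be a random ordering of $C[M]$. As $M\to\infty$, the distribution of $R(w)|_C$ converges to $\pi$.
\end{lemma}
\begin{proof}
Generate $w$ from independent uniform arrival times in $[0,1]$. By Lemma~\ref{lem:restrict}, the arrival of a new element associated with $I$ acts as $\sigma_I$ on the restriction of the state to $C$. Let $\zeta$ be the first arrival time of an element of $C$; earlier arrivals have no effect on this restriction.

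Fix $\kappa>0$, and put $\eta=\kappa/M$. With probability tending to $1$, all of $C$ arrives before time $1-\eta$. On this event, condition on $\zeta$ and on all arrivals in $[\zeta,1-\eta]$. This determines the restricted state at time $1-\eta$. If $n_I$ is the number of remaining elements associated with $I$, then $n_I/M-\lambda_I\zeta\to0$ in probability. Each of these elements independently arrives after time $1-\eta$ with probability $\eta/(\zeta+\eta)$. Thus the numbers of such arrivals converge in total variation to independent Poisson variables with means $\lambda_I\kappa$, and these arrivals come in uniformly random order.

Up to an error of $o(1)$, the final restricted state is therefore obtained by running the chain for time $\kappa$ from the state at time $1-\eta$. Letting $\kappa\to\infty$ completes the proof.
\end{proof}

\section{Posets with More than $(n-1)!$ Tangled Labelings}\label{sec:main}

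\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large $n$, there is an $n$-element poset $P$ of height $4$ with
\[T(P)\geq\left(\frac{361}{360}-\varepsilon\right)(n-1)!.\]
For every sufficiently large $n$, there is also an $n$-element poset $P$ with exactly two minimal elements and $T(P)>(n-1)!$.
\end{theorem}

The number two cannot be lowered, by Theorem~\ref{thm:SP}. Since the conjectures of Hodges and of Bayer et al.\ both imply Conjecture~\ref{conj:DK}, we obtain the following.

\begin{corollary}
Conjecture~\ref{conj:DK}, Hodges's conjecture, and the $(n-2)!$ conjecture are false for all sufficiently large $n$.
\end{corollary}

Here is the idea of the proof. Let $N=\{a,b,c,d\}$ be the poset with relations $a<c$, $a<d$, and $b<d$. Its five states form two orbits under $\sigma$:
\begin{equation}\label{eq:orbits}
dcba\mapsto cdab\mapsto dcba,\qquad\qquad cdba\mapsto dbca\mapsto dcab\mapsto cdba.
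\end{equation}
A uniformly random state ends in $b$ with probability $2/5$. If we place a large antichain above $N$, however, then the orbit is decided once and for all when the last element of $N$ arrives. The shorter orbit is slightly favored, and the probability of ending in $b$ becomes $29/72=2/5+1/360$. Now take many copies of this poset, and put one element $y$ below all of the copies of $b$. The element $y$ lets each copy change orbits, which drives the probability back to about $2/5$. Thus \emph{deleting} $y$ makes the process more likely to end in the direction of $y$. By Lemma~\ref{lem:count}, this is what is needed to produce extra tangled labelings.

We begin with the last step. For a minimal element $y$ of a poset $H$ with $h\geq2$ elements, define
\[\Delta(H,y)=\frac{h-1}{h}\,q(H,y)-\PP(\End(H)=y).\]
Assume that the set $A$ of minimal elements of $H$ other than $y$ is nonempty. Given integers $G\geq1$ and $s\geq0$ with $G+s\geq2$, form a poset $P(G,s)$ as follows. Take the disjoint union of $G$ copies $H_1,\ldots,H_G$ of $H$ and $s$ isolated points. Then add a new minimal element $o$ that is covered by the isolated points and by all copies of the elements of $A$. The minimal elements of $P(G,s)$ are $o$ and the copies $y_1,\ldots,y_G$ of $y$.

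\begin{lemma}\label{lem:amplify}
The poset $P=P(G,s)$ has $n=Gh+s+1$ elements and satisfies
\[\frac{T(P)}{(n-1)!}\geq1+\frac{Gh}{n-1}\left(\Delta(H,y)-\frac{h^2}{G+s-1}\right).\]
\end{lemma}
\begin{proof}
The poset $P-o$ is a disjoint union, and all of its minimal elements other than $y_1,\ldots,y_G$ exceed $o$. By \eqref{eq:union},
\begin{equation}\label{eq:qo}
q(P,o)=1-\frac{Gh}{n-1}\,\PP(\End(H)=y).
\end{equation}

Now fix $g\in[G]$, and let $J=H_g-y_g$. Let $W$ consist of the $s$ isolated points together with the elements of the copies of $A$ outside $H_g$. Then $|W|\geq G+s-1$, and $o$ is the only element below any member of $W$. Call an ordering $w$ of $P-y_g$ \emph{good} if its last letter lies in $J$ and some letter of $W$ appears between any two consecutive letters of $J$.

The last letter lies in $J$ with probability $(h-1)/(n-1)$. Given this, each of the $h-2$ gaps between letters of $J$ misses $W$ with probability $(h-2)/(h-2+|W|)$. Hence
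\[\PP(w\text{ is good})\geq\frac{h-1}{n-1}\left(1-\frac{h^2}{G+s-1}\right).\]
Moreover, goodness is independent of $w|_J$.

Suppose $w$ is good. An arrival from outside $J$ moves no letter of $J$, and it can move $o$ only to the end of the state. An arrival from $W$ does move $o$ to the end if $o$ is present, and $o$ is placed at the end when it arrives. Thus, whenever a letter of $J$ arrives, $o$ is either absent or to the right of all letters of $J$. The insertion then treats the letters of $J$ exactly as it would in the poset $J$ alone. The letter held after passing them is either appended or exchanged with $o$, and in both cases it lands to the right of the other letters of $J$. By induction, the restriction of the state to $J$ evolves just as it does for the ordering $w|_J$.

In particular, during the last insertion, the letter held after passing the letters of $J$ is $z=\End(w|_J)$. Suppose $z>y_g$. Since $z$ is minimal in $J$ but not in $H_g$, it is not greater than or equal to any element of the copy of $A$. Hence $z\not>o$, and $\End(w)=z$. We conclude that
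\[q(P,y_g)\geq\PP(w\text{ is good})\,q(H,y)\geq\frac{h}{n-1}\left(\frac{h-1}{h}\,q(H,y)-\frac{h^2}{G+s-1}\right).\]
Sum over $g$, add \eqref{eq:qo}, and apply Lemma~\ref{lem:count}.
\end{proof}

It remains to make $\Delta(H,y)$ positive. Let $A_M$ denote an $M$-element antichain.

\begin{lemma}\label{lem:N}
We have $\PP(\End(N\oplus A_M)=b)\to29/72$ as $M\to\infty$.
\end{lemma}
\begin{proof}
Each arrival from $A_M$ acts as $\sigma$ on the restriction of the state to $N$, and $\End(N\oplus A_M)$ is the last letter of the final restriction. The four letters of $N$ arrive in random order and divide the other arrivals into blocks of sizes $m_0,\ldots,m_4$. These sizes form an independent, uniformly random weak composition of $M$. Given $m_1$ and $m_2$, the pair $(m_3,m_4)$ is uniform on the triangle $m_3+m_4\leq M-m_1-m_2$, whose size tends to infinity in probability. In the limit, the residues of $m_3$ and $m_4$ modulo $6$ are therefore uniform and independent of each other, of $m_1$ and $m_2$, and of the order of the letters of $N$.

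Let $v$ be the last letter of $N$ to arrive. The table lists all states of $N-v$ in the order in which $\sigma$ cycles through them. It also lists the results of inserting $v$, with the members of the two-element orbit in \eqref{eq:orbits} underlined.
\[\begin{array}{c|l|l}
v&\text{states of }N-v&\text{after inserting }v\\ \hline
a&cdb,\ dbc,\ dcb&cdba,\ dbca,\ \underline{dcba}\\
b&cda,\ dca&\underline{cdab},\ dcab\\
c&dab,\ dba&\underline{dcba},\ dbca\\
d&cab,\ cba,\ bca&cdba,\ \underline{cdab},\ dcab
\end{array}\]
In each row, $\sigma$ is a single cycle of length $2$ or $3$. Thus, in the limit, the state just before $v$ arrives is uniform in its row. The two-element orbit is then reached with probability
\[\frac14\left(\frac13+\frac12+\frac12+\frac13\right)=\frac5{12}.\]
The last $m_4$ arrivals make the final state uniform in its orbit. Each orbit contains exactly one state that ends in $b$, so the limiting probability is $\frac5{12}\cdot\frac12+\frac7{12}\cdot\frac13=\frac{29}{72}$.
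\end{proof}

Let $C_K$ consist of $K$ disjoint copies $N_k=\{a_k,b_k,c_k,d_k\}$ of $N$ and one further minimal element $y$, which is covered by $b_1,\ldots,b_K$. Give weight $1$ to the ideals $I_0=\{y\}$ and $I_k=N_k\cup\{y\}$ for $k\in[K]$.

\begin{lemma}\label{lem:mixed}
For each $K\geq1$, we have
\[\lim_{M\to\infty}\PP(\End(C_K[M])=y)\leq\frac25\cdot\frac{K+4}{K+1}.\]
\end{lemma}
\begin{proof}
We first check that the transition graph of the chain is connected. The operator $\sigma_{I_0}$ moves $y$ to the end. Hence $\sigma_{I_k}\circ\sigma_{I_0}$ acts as $\sigma$ on the restriction to $N_k$ and fixes the restrictions to the other copies. It also vacates the first position occupied by $N_k$ and creates a position for $N_k$ to the right of all of the other copies. Applying it six times therefore moves $N_k$ to the right of the other copies without changing any restriction. If we do this for $k=1,\ldots,K$ and then apply $\sigma_{I_0}$, a state $R$ becomes $R|_{N_1}\cdots R|_{N_K}\,y$. So states with the same $K$ restrictions lie in the same component.

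We have seen that any one restriction can be moved around its orbit. It can also change orbits. Indeed, take a state that lists the other copies first, with arbitrary restrictions, and ends in $d_kc_kb_kya_k$. Then $\sigma_{I_k}$ replaces this suffix by $c_kd_kb_ka_ky$, and $dcba$ and $cdba$ lie in different orbits in \eqref{eq:orbits}. Thus the chain is irreducible.

The minimal elements of $C_K[M]$ lie in $C_K$. By Lemma~\ref{lem:limit}, the desired limit exists and is the $\pi$-probability that a state ends in $y$. To compute it, let $F(u)$ be the integral of $e^{-\max\xi}$ over the part of the cone of $N$ where $\xi_b>u$. A state of $N$ in which $b$ is the $j$th letter from the end contributes the probability that a sum of $j$ independent standard exponential variables exceeds $u$. The five states have $j=1,1,2,2,3$, so
\[F(u)=\left(5+3u+\tfrac12u^2\right)e^{-u}.\]
Integrating \eqref{eq:ages} with $\xi_y=u$ gives $Z(C_K)=\int_0^\infty e^{-u}F(u)^K\,du$. Similarly, $Z(C_K-y)=F(0)^K=5^K$.

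The states ending in $y$ are the words $R'y$, where $R'$ is a state of $C_K-y$. Appending $y$ leaves the numbers $r_i(R')$ unchanged and adds a last one equal to $K+1$. These states therefore have total probability
\[\frac{5^K}{(K+1)Z(C_K)}.\]
Finally, $-F'(u)=(2+2u+\frac12u^2)e^{-u}\leq2$, so $F(u)\geq5(1-\frac25u)$. We also have $e^{-u}\geq(1-\frac25u)^3$ on $[0,\frac52]$. Hence
\[Z(C_K)\geq5^K\int_0^{5/2}\left(1-\tfrac25u\right)^{K+3}du=5^K\cdot\frac{5}{2(K+4)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varepsilon<1/360$. Let $H=C_K[M]$. The poset $H-y$ is the disjoint union of $K$ copies of $N\oplus A_M$ and $M$ isolated points. Its minimal elements that exceed $y$ are the $b_k$ and the isolated points. By \eqref{eq:union} and Lemma~\ref{lem:N}, we have $q(H,y)\to(\frac{29}{72}K+1)/(K+1)$ as $M\to\infty$. Lemma~\ref{lem:mixed} now gives
\[\lim_{M\to\infty}\Delta(H,y)\geq\frac{\frac{29}{72}K+1-\frac25(K+4)}{K+1}=\frac{K-216}{360(K+1)}.\]
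Fix $K$ and then $M$ so large that $\Delta(H,y)>\frac1{360}-\varepsilon$, and let $h=|H|$.

Given a large $n$, write $n-1=Gh+s$ with $0\leq s<h$. The poset $P(G,s)$ has height $4$. As $n\to\infty$, the lower bound in Lemma~\ref{lem:amplify} tends to $1+\Delta(H,y)$, which proves the first statement. For the second, take $P(1,n-h-1)$. It has exactly two minimal elements, and the lower bound exceeds $1$ as soon as $n-h-1>h^2/\Delta(H,y)$.
\end{proof}

\section{The $(n-2)!$ Conjecture}\label{sec:refined}

The $(n-2)!$ conjecture cannot be repaired by inserting a constant factor.

\begin{theorem}\label{thm:refined}
For every real number $B$, there exist $n$, an $n$-element poset $P$, and an element $x\in P$ such that $T_x(P)>B\,(n-2)!$.
\end{theorem}

Let $C$ be a weighted poset with a nonempty ideal $D$. Given the ages, the \emph{descent} from $D$ starts at the oldest element of $D$ and repeatedly passes to the oldest element below the current one, until it reaches a minimal element. Its endpoint is the letter appended when a new element lying above exactly $D$ is inserted into the corresponding state. For a minimal element $y$ of $C$, let $p(y)$ be the probability that the descent from $D\setminus\{y\}$ in the weighted poset $C-y$ ends at an element greater than $y$. Put $p(y)=0$ if $D=\{y\}$, and let
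\[S(C,D)=\sum_{y\text{ minimal}}p(y).\]

We will make $S(C,D)$ large by stacking copies of a simple poset. Each copy captures the descent much more often when its distinguished minimal element is deleted than when it is present.

Let $E$ be the poset on $\{y,z,u_1,\ldots,u_k,g_1,\ldots,g_m\}$ whose only relation is $y<z$. For a parameter $\theta\in(0,1]$, give each ideal $\{y,u_i\}$ weight $1$, and give $\{y,z,g_1,\ldots,g_m\}$ weight $m/\theta$. Let $\alpha$ and $\alpha'$ be the probabilities, in $E-y$ and in $E$ respectively, that $z$ is older than all of the $u_i$. Both are positive.

\begin{lemma}\label{lem:contrast}
The ratio $\alpha/\alpha'$ is arbitrarily large for suitable $\theta$, $k$, and $m$.
\end{lemma}
\begin{proof}
Fix $\theta$ and an integer $k\geq4/\theta^2$. Write $s=\xi_z$ and $t=\xi_y$. Integrating out the ages of the $g_j$ in \eqref{eq:ages} leaves a constant multiple of
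\[\int_s^\infty r^me^{-mr/\theta}\,dr,\]
and hence of $\varphi_m(s)=\PP(\theta\Gamma/m>s)$, where $\Gamma$ is a sum of $m+1$ independent standard exponential variables. The $L^1$ distance from $\varphi_m$ to the indicator function of $(0,\theta)$ is $\mathbb E|\theta\Gamma/m-\theta|$, which tends to $0$ as $m\to\infty$.

Put $f(t)=(1+t)e^{-t}$. For $t<s$, the integral of $e^{-\max(t,\xi)}$ over $\xi>0$ is $f(t)$, and its integral over $0<\xi<s$ is $f(t)-e^{-s}$. Since $f^k$ is integrable, letting $m\to\infty$ gives
\[\alpha\to\alpha_\infty=\frac1\theta\int_0^\theta(1-e^{-s})^k\,ds,\qquad
\alpha'\to\alpha'_\infty=\frac{\int_0^\theta\int_0^s(f(t)-e^{-s})^k\,dt\,ds}{\int_0^\theta\int_0^sf(t)^k\,dt\,ds}.\]
For $t\leq1$, the quantity $1-f(t)=\int_0^tre^{-r}\,dr$ lies between $t^2/6$ and $t^2/2$. Thus, for $0<t<s<\theta$,
\[0\leq\frac{f(t)-e^{-s}}{1-e^{-s}}=1-\frac{1-f(t)}{1-e^{-s}}\leq e^{-t^2/(6\theta)}.\]
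The numerator of $\alpha'_\infty$ is therefore at most
\[\theta\alpha_\infty\int_0^\infty e^{-kt^2/(6\theta)}\,dt\leq3\theta\alpha_\infty\sqrt{\theta/k}.\]
For $t\leq k^{-1/2}$, we have $f(t)^k\geq1-kt^2/2\geq1/2$. Since $k^{-1/2}\leq\theta/2$, the range $s\geq\theta/2$ contributes at least $\theta/(4\sqrt k)$ to the denominator. Hence $\alpha'_\infty\leq12\sqrt\theta\,\alpha_\infty$, and we can take $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
We first show that the supremum $S^*$ of $S(C,D)$, over all weighted posets $C$ and nonempty ideals $D$, is infinite. Suppose it is finite. Given any pair $(C',D')$ and a number $\mu>0$, form $C$ from $C'+E$ by placing every $u_i$ above all of $D'$. Multiply the weights of the ideals of $C'$ by $\mu$. Keep the weights from $E$, replacing each ideal $\{y,u_i\}$ by $\{y,u_i\}\cup D'$. Finally, let
\[D=D'\cup\{y,z,u_1,\ldots,u_k\}.\]

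Rescale the ages in $C'$ by the factor $\mu$. By \eqref{eq:ages}, the ages in $C$ are then distributed as independent age vectors $\xi'$ for $C'$ and $\xi$ for $E$, conditioned on the event that $\mu\xi_{u_i}>\xi'_v$ for all $i$ and all $v\in D'$. The probability of this event tends to $1$ as $\mu\to\infty$. The same statements hold after we delete $y$ or a minimal element of $C'$.

The descent from $D$ starts at $z$ or at some $u_i$. In $C-y$, it starts and ends at $z$ with probability tending to $\alpha$, so $p(y)\to\alpha$. Now let $y'$ be a minimal element of $C'$ with $D'\neq\{y'\}$. In $C-y'$, the descent starts at some $u_i$ with probability tending to $1-\alpha'$. It then continues as the descent from $D'\setminus\{y'\}$ in $C'-y'$. By the asymptotic independence of $\xi$ and $\xi'$, we obtain
\[S^*\geq\alpha+(1-\alpha')S(C',D').\]
Taking the supremum over $(C',D')$ gives $S^*\geq\alpha/\alpha'$, which contradicts Lemma~\ref{lem:contrast}.

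We can therefore choose $(C,D)$ with $S(C,D)>B$. The formula for $\pi$ shows that $S(C,D)$ is continuous in the weights and is unchanged when they are all scaled by the same factor. So we may assume that every ideal has positive integer weight. Let $P$ be obtained from $C[M]$ by adding a maximal element $x$ that is greater than exactly the elements of $D$, and let $n=|P|$. By Lemma~\ref{lem:count},
\[\frac{T_x(P)}{(n-2)!}\geq\sum_{y\text{ minimal in }C}\PP\bigl(\End(w_yx)>y\bigr),\]
where $w_y$ is a random ordering of $C[M]-y=(C-y)[M]$. Every ideal of $C-y$ has positive weight. By Proposition~\ref{prop:stationary} and Lemma~\ref{lem:limit}, each summand with $D\neq\{y\}$ tends to $p(y)$ as $M\to\infty$. Hence the sum exceeds $B$ for large $M$.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:main} does not determine the largest possible number of tangled labelings, and we have not optimized its constant. By Lemma~\ref{lem:count}, a tangled labeling gives the label $n$ to a minimal element and the label $n-1$ to an element above it. Hence $T(P)\leq m(n-m)(n-2)!$ when $P$ has $m$ minimal elements. This leaves a gap of order $n$.

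\begin{question}
Is there an absolute constant $B$ such that $T(P)\leq B\,(n-1)!$ for every $n$-element poset $P$?
\end{question}

Theorem~\ref{thm:refined} shows that such a bound cannot be proved by bounding every $T_x(P)$ by a constant multiple of $(n-2)!$.

Our counterexamples come from limiting arguments, and we have not estimated their size. The computations reported in \cite{Bayer} show that any counterexample has at least ten elements. In a poset of height at most $2$, the element labeled $n-1$ in a tangled labeling covers the element labeled $n$ and nothing else, so Conjecture~\ref{conj:DK} holds. Since the conjecture fails at height $4$, one height remains.

\begin{question}
How small can a counterexample to Conjecture~\ref{conj:DK} be? Is there one of height $3$?
\end{question}

\end{document}
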